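\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\hZ{\hat Z}

\begin{document}

\title[Identifying Brieskorn spheres]
{Perturbative invariants of Seifert manifolds and the identification
of Brieskorn spheres in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a triangulated $3$--manifold which is promised to be a Brieskorn
homology sphere can be identified in deterministic polynomial time. More
generally, we compute in polynomial time the base orbifold and the Euler number
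of every non-Haken Seifert manifold other than a lens space, see
Theorem~\ref{T:main}. The proof uses the formula of Bar-Natan--Lawrence for the
LMO invariant of these manifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Let $M$ be a closed connected oriented $3$--manifold, given by a triangulation
with $t$ tetrahedra. Suppose we are promised that $M$ belongs to a family whose
members are classified by a few integers. The \emph{identification problem} asks
for these integers. Kuperberg \cite{K18} solved it for lens spaces, in time
polynomial in $t$, by a numerical evaluation of the Reidemeister torsion. This
paper treats the next case, Seifert manifolds over the sphere. These include the
Brieskorn homology spheres, for which there is no abelian torsion to evaluate
and no incompressible surface to cut along.

Let $F$ be a sphere with $r$ holes and let $q_i/p_i$ be reduced fractions with
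$p_i\geq1$. Write $M(q_1/p_1,\dotsc,q_r/p_r)$ for the manifold obtained by
filling the $i$--th boundary torus of $F\times S^1$ along
$p_i[\partial_iF]+q_i[S^1]$. The integers $p_i\geq2$ are the
\emph{multiplicities} of the exceptional fibers, and we denote their number by
$n$. The \emph{Euler number} is
$$
e:=\sum_iq_i/p_i.
$$
The oriented manifold is determined by the multiplicities, the residues $q_i$
modulo $p_i$, and $e$, see \cite{O72}. It is a rational homology sphere iff
$e\neq0$, and then $|H_1(M;\Z)|=|e|\prod_ip_i$. Such a sphere is a lens space
iff $n\leq2$; we count $S^3$ as a lens space.

Let $\cS_k$ denote the class of these manifolds for which $e\neq0$ and the
multiplicities take at most $k$ distinct values. Every irreducible orientable
non-Haken Seifert manifold belongs to $\cS_3$. Our main result is the following.

\begin{theorem}\label{T:main}
For every $k$ there is a deterministic algorithm, running in time polynomial in
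$t$, with the following property. Given a triangulation of a manifold $M$ which
is promised to belong to $\cS_k$, it decides whether $M$ is a lens space, and if
not, it computes the multiplicities $p_1,\dotsc,p_n$ and the Euler number $e$.
\end{theorem}

For homology spheres this solves the identification problem.

\begin{theorem}\label{T:brieskorn}
Fix $k$. Suppose $M\in\cS_k$ is promised to have pairwise coprime
multiplicities, for instance to be a Seifert integral homology sphere with at
most $k$ exceptional fibers. Then a complete set of Seifert invariants of $M$
can be computed in time polynomial in $t$. Whether two such triangulated
manifolds are homeomorphic, with or without regard to orientation, can be
decided in polynomial time.

In particular, from any triangulation of a Brieskorn homology sphere
$\pm\Sigma(p_1,p_2,p_3)$ one can compute $p_1,p_2,p_3$ and the sign in
polynomial time.
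\end{theorem}

\begin{remark}
The multiplicities are not bounded by a polynomial in $t$, even for Brieskorn
spheres, see Remark~\ref{R:large}. So one cannot run through all candidates.
\end{remark}

\begin{remark}\label{R:limits}
Three things are not achieved here. We do not decide whether the promise holds.
The degree of the polynomial depends on $k$, and we have no explicit bound for
it. Finally, if the multiplicities are not pairwise coprime we do not compute
the residues $q_i$; the LMO invariant does not determine them in general,
cf.~\cite{BL04}.
\end{remark}

Small Seifert manifolds can be recognized algorithmically, see Li \cite{Li06},
and Kuperberg \cite{K19} gave an elementary recursive bound for the general
homeomorphism problem. Recognition is in NP for elliptic manifolds by
Lackenby--Schleimer \cite{LS}, and for Seifert manifolds with non-empty boundary
by Jackson \cite{J23}. Hoffman--Petersen \cite{HP22} studied certificates which
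distinguish small Seifert manifolds from lens spaces. To our knowledge no
polynomial time identification was known for the Brieskorn spheres.

The proof replaces the torsion by the Le--Murakami--Ohtsuki invariant $\hZ(M)$,
see \cite{LMO98}. It begins with a statement about arbitrary rational homology
spheres.

\begin{theorem}\label{T:lmo}
For every $d$, the part of degree at most $d$ of $\hZ(M)$ can be computed in
polynomial time from a triangulation of a rational homology sphere $M$.
\end{theorem}

This theorem will not surprise the experts. It combines an efficient passage
from triangulations to framed links, in the spirit of Hatcher--Thurston
\cite{HT80} and Costantino--Thurston \cite{CT08}, with an argument of Bar-Natan
\cite{B95}. We include a proof because the running time is essential for us.

For a Seifert manifold the invariant localizes at the exceptional fibers. By
work of Lawrence--Rozansky \cite{LR99} and Bar-Natan--Lawrence \cite{BL04}, its
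$\mathfrak{sl}_2$ specialization is, up to a universal factor and an exponential
$\exp(\varphi\hbar)$, a formal Gaussian average of the function
\begin{equation}\label{E:g}
g_p(y):=\Bigl(\frac{\sinh y}y\Bigr)^{2-n}\prod_{i=1}^n\frac{\sinh(y/p_i)}{y/p_i}.
\end{equation}
It is shown in \cite{BL04} that the full LMO invariant separates Seifert
integral homology spheres. An algorithm needs more: a number of coefficients
which does not depend on the multiplicities, and a way to invert the formula
without a search. We obtain both by allowing the parameters to be real numbers.
The series still determines them, see Proposition~\ref{P:unique}. The Hilbert
basis theorem then shows that boundedly many coefficients suffice, and what
remains is a real polynomial system in boundedly many unknowns. The uniqueness
proof exploits the divergence of the series caused by the poles of $g_p$, a
phenomenon familiar from resurgence, cf.~\cite{GMP16}.

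Section~\ref{S:homotopy} contains a short complement. For the lens spaces
covered by Theorem~\ref{T:brieskorn}, homotopy equivalence is as hard as
quadratic residuosity. This addresses the question, raised in \cite{K18}, of a
natural problem about $3$--manifolds with a competitive quantum algorithm.

\section{From triangulations to framed links}\label{S:link}

\subsection{Systems of curves}\label{SS:systems}

Let $\Sigma$ be a closed connected oriented surface.

\begin{definition}[Complete systems]
A finite family $\cC$ of disjoint simple closed curves on $\Sigma$ is called
\emph{complete} if it cuts $\Sigma$ into planar pieces. We write $V(\cC)$ for
the handlebody with boundary $\Sigma$ in which all curves of $\cC$ bound discs.
\end{definition}

The handlebody $V(\cC)$ is unique up to a homeomorphism fixing $\Sigma$. It does
not change if we add to $\cC$ further curves disjoint from it. A curve in a level
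$\Sigma\times\{s\}$ of a collar will always carry the framing given by that
level.

\begin{lemma}\label{L:move}
Suppose $\cC_0\cup\{a\}$ and $\cC_0\cup\{b\}$ are complete systems, where $a$
and $b$ meet transversally in one point. Let $\Sigma\times[0,1]$ be a collar of
the boundary $\Sigma\times\{0\}$ of $V(\cC_0\cup\{a\})$, and let $0<s<1$. Then
surgery along $b\times\{s\}$ yields $V(\cC_0\cup\{b\})$.
\end{lemma}

\begin{proof}
Choose disjoint discs bounded by the curves of $\cC_0\cup\{a\}$ which are
vertical in the collar. Let $D$ be the one bounded by $a$. A regular
neighborhood of $D\cup(b\times[0,s])$ is a solid torus with core $b\times\{s\}$,
and it is a boundary connected summand of the handlebody. Surgery on the core of
a solid torus gives a solid torus, so the result is again a handlebody. In it
$b$ bounds a disc, by the choice of framing. The discs bounded by $\cC_0$ miss
$b\times\{s\}$ and thus survive.
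\end{proof}

\subsection{Orderings of edges}\label{SS:order}

Let $\Gamma\subseteq\Sigma$ be a graph with $m$ edges whose complement consists
of discs. Fix an ordering of the edges. Let $N_j$ be a regular neighborhood of
the union of all vertices and the first $j$ edges, chosen so that $N_{j-1}$ lies
in the interior of $N_j$. Then $N_0$ and the complement of $N_m$ are unions of
discs. The region between $\partial N_{j-1}$ and $\partial N_j$ consists of
annuli and one pair of pants. Hence $\bigcup_j\partial N_j$ is a complete
system, and the ordering determines a handlebody.

\begin{lemma}\label{L:swap}
Suppose two orderings differ by the transposition of two consecutive edges. Then
either their handlebodies agree, or they are related as in Lemma~\ref{L:move} by
a curve $b$ which runs along each edge of $\Gamma$ at most twice. One can decide
which case holds, and find $b$, in polynomial time.
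\end{lemma}

\begin{proof}
Suppose the edges in positions $j$ and $j+1$ are exchanged. Only $\partial N_j$
is affected. Let $\cC_0$ consist of all the other curves, and let $W$ be the
region between $\partial N_{j-1}$ and $\partial N_{j+1}$. It is obtained from a
collar of $\partial N_{j-1}$ by attaching two bands. If all components of $W$
are planar then $\cC_0$ is complete, and both handlebodies equal $V(\cC_0)$.

Every component of $W$ meets both $\partial N_{j-1}$ and $\partial N_{j+1}$, and
$\chi(W)=-2$. So a non-planar component is a torus with two holes. It occurs
exactly when both bands are attached to the same circle of $\partial N_{j-1}$
with interlaced feet. In this case let $a$ be a component of $\partial N_j$
which passes over the band, for the first ordering, and let $b$ be such a
component for the second ordering. Each is isotopic to the core of its band
closed up by an arc of the circle. Since the feet are interlaced, $a$ and $b$
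can be made to meet transversally in one point. Both are non-separating in the
torus with two holes. So $\cC_0\cup\{a\}$ and $\cC_0\cup\{b\}$ are complete, and
they define the two handlebodies. All this is read off by tracing the boundary
of ribbon graphs.
\end{proof}

\subsection{The link}\label{SS:link}

\begin{proposition}\label{P:link}
From a triangulation of $M$ one can construct in polynomial time a diagram of a
framed link $L\subseteq S^3$ such that surgery along $L$ yields $M$. The number
of crossings and the absolute values of the framings are bounded by a polynomial
in $t$.
\end{proposition}

\begin{proof}
Let $H$ be a regular neighborhood of the dual $1$--skeleton. It is a handlebody
of genus $t+1$; set $\Sigma:=\partial H$. Let $\alpha$ be the system of curves
in which $\Sigma$ meets the triangles, and $\beta$ the system in which it meets
the dual $2$--cells. Both are complete, $H=V(\alpha)$, and
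$M=H\cup_\Sigma V(\beta)$. The graph $\Gamma:=\alpha\cup\beta$ has $6t$
vertices, $6t$ edges on $\alpha$ and $6t$ edges on $\beta$. Its complement
consists of $4t$ hexagons.

Order the edges of $\Gamma$ so that those of $\alpha$ come first. Then $N_{6t}$
is a regular neighborhood of $\alpha$, so the associated handlebody is
$V(\alpha)$. Likewise, if the edges of $\beta$ come first it is $V(\beta)$. One
passes from the first ordering to the second by $36t^2$ transpositions of
consecutive edges. Lemma~\ref{L:swap} provides curves $b_1,\dotsc,b_N$, with
$N\leq36t^2$, whose successive surgeries turn $V(\alpha)$ into $V(\beta)$.

Next embed $H$ in $S^3$, preserving the orientation, and write
$$
S^3=H\cup(\Sigma\times[0,1])\cup X,\qquad\partial H=\Sigma\times\{0\}.
$$
Choose a spanning tree of the dual graph and let $\alpha_0\subseteq\alpha$
consist of the $t+1$ curves which belong to the remaining edges. They cut
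$\Sigma$ into a connected planar surface. After surgery along
$\alpha_0\times\{\frac12\}$ this planar surface closes up to a $2$--sphere. The
sphere splits $\Sigma\times[0,1]$ into two copies of $V(\alpha)$, each with a
ball removed. The outer copy together with $X$ is a ball, since
$V(\alpha)\cup X=S^3$. So after this surgery the complement of $H$ is
$V(\alpha)$.

Choose heights $\frac12>s_1>\dots>s_N>0$ and set
$$
L:=\bigl(\alpha_0\times\{\tfrac12\}\bigr)\cup\bigcup_i\bigl(b_i\times\{s_i\}\bigr).
$$
Each $b_i\times\{s_i\}$ lies in a collar of $\Sigma$ which the preceding
surgeries do not touch. By Lemma~\ref{L:move}, surgery along $L$ turns the
complement of $H$ into $V(\beta)$, and hence yields $M$.

To obtain a diagram, draw the dual graph in the plane with $O(t^2)$ crossings.
Thicken it, using one standard model for all vertices, and for every edge a tube
with a bounded twist which matches the three arcs of $\beta$ at its ends. The
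link has $O(t^2)$ components, and each passes a bounded number of times through
each of these pieces. So it can be drawn with polynomially many crossings. The
same holds for a parallel copy in the level surfaces, and this gives the
framings.
\end{proof}

\section{The perturbative invariant}\label{S:lmo}

\subsection{The surgery formula}\label{SS:formula}

We recall the description of the LMO invariant by the {\AA}rhus integral, see
\cite{BGRT} and \cite{BL04}. Let $\cA$ denote the completed $\Q$--algebra of
trivalent Jacobi diagrams. The degree of a diagram is half the number of its
vertices. We also use diagrams with labeled univalent vertices, called
\emph{legs}. The \emph{strut} $s_{xy}$ is a single edge with legs labeled $x$
and $y$. We write $\langle\cdot,\cdot\rangle$ for the sum over all ways of
gluing all legs of the first diagram to the equally labeled legs of the second.

Let $L$ be a framed oriented link whose linking matrix $\Lambda$ is invertible,
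with $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Let $\check Z(L)$
be its Kontsevich integral with one extra copy of the invariant of the unknot
inserted in each component. Cut every component at a point and apply the inverse
of the symmetrization map. The result has the form
\begin{equation}\label{E:gauss}
\exp\Bigl(\tfrac12\sum_{x,y}\Lambda_{xy}s_{xy}\Bigr)\cdot P_L,
\end{equation}
where the labels are the components of $L$, and no diagram in $P_L$ has a strut
as a component. Set
$$
I(L):=\Bigl\langle\exp\Bigl(-\tfrac12\sum_{x,y}(\Lambda^{-1})_{xy}s_{xy}\Bigr),
P_L\Bigr\rangle\in\cA.
$$
This does not depend on the cuts. If $M$ is obtained by surgery along $L$, and
$U_\pm$ is the unknot with framing $\pm1$, then
\begin{equation}\label{E:lmo}
\hZ(M):=I(L)\cdot I(U_+)^{-\sigma_+}\cdot I(U_-)^{-\sigma_-}
\end{equation}
depends only on the oriented rational homology sphere $M$. It is the LMO
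invariant, in the normalization of \cite{BL04}.

\subsection{Proof of Theorem~\ref{T:lmo}}\label{SS:compute}

Let $L$ be the link from Proposition~\ref{P:link}. Its linking matrix is
invertible because $M$ is a rational homology sphere. Linear algebra over $\Q$
gives $\Lambda^{-1}$ and $\sigma_\pm$ in polynomial time.

A diagram in $P_L$ contributes to degree at most $d$ only if it has at most $2d$
trivalent vertices. Having no strut component, it then has at most $6d$ legs,
and so degree at most $D:=4d$. Hence we only need $\check Z(L)$ up to degree $D$.

We compute it as in \cite{B95}. Add kinks so that the framing becomes the
blackboard framing. Slice the diagram into $N$ elementary parenthesized tangles,
that is crossings, caps, cups and changes of parentheses, each with at most $w$
strands. Both $N$ and $w$ are polynomial in $t$. By \cite{LM96}, $\check Z(L)$
is a product of the values of these tangles and of one fixed series for each
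component, and one may use an associator with rational coefficients. Every
factor has constant term $1$. Its part of degree at most $D$ is obtained from an
entry of a fixed finite table by distributing at most $2D$ ends of chords over
at most $w$ strands, so it has $O(w^{2D})$ terms. A term of degree at most $D$
in the product takes a non-constant term from at most $D$ factors. Thus
$\check Z(L)$, up to degree $D$, is a sum of polynomially many chord diagrams
with rational coefficients from a fixed finite set, and this sum can be listed
in polynomial time.

Each of these chord diagrams involves at most $2D$ components of $L$. After
cutting the components, the inverse of the symmetrization is therefore given by
another finite table. By \eqref{E:gauss}, discarding all terms with a strut
component leaves $P_L$ up to degree $D$. Each relevant term has at most $6d$
legs, hence a bounded number of pairings of its legs. Every pairing contributes
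a trivalent diagram multiplied by at most $3d$ entries of $-\Lambda^{-1}$. This
gives $I(L)$ up to degree $d$. The remaining factors in \eqref{E:lmo} are powers
of two fixed series, with polynomially bounded exponents. \qed

\subsection{Seifert manifolds}\label{SS:seifert}

Let $w_{2j}$ be the wheel with $2j$ legs labeled $x$, and define $b_{2j}\in\Q$
by $\sum_jb_{2j}z^{2j}=\frac12\log\frac{\sinh(z/2)}{z/2}$. Set
$$
\Omega_{x/p}:=\exp\Bigl(\sum_{j\geq1}b_{2j}p^{-2j}w_{2j}\Bigr),
\qquad\Omega_x:=\Omega_{x/1}.
$$
Let $\theta\in\cA$ be the theta graph. We need the following form of the result
of Bar-Natan--Lawrence \cite[Section~5.2]{BL04}. There exist an invertible
$\omega\in\cA$ and a sign $\epsilon$, both independent of the manifold, with
this property. For every Seifert manifold $M$ over the sphere with
multiplicities $p_1,\dotsc,p_n$ and Euler number $e\neq0$ there is
$\varphi_0\in\Q$ such that
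\begin{equation}\label{E:BL}
\hZ(M)=\omega\cdot\exp(\varphi_0\theta)\cdot
\Bigl\langle\exp\Bigl(\frac{\epsilon\,s_{xx}}{2e}\Bigr),\,
\Omega_x^{2-n}\prod_{i=1}^n\Omega_{x/p_i}\Bigr\rangle.
\end{equation}
The sign $\epsilon$ only reflects orientation conventions. The number
$\varphi_0$ involves Dedekind sums of the fractions $q_i/p_i$; we will treat it
as an unknown.

For an even power series $g=\sum_jg_jy^{2j}$ and $e\neq0$ define
$$
E_e[g]:=\sum_{j\geq0}(2j+1)!!\,g_j\,(\hbar/e)^j,
\qquad(2j+1)!!=1\cdot3\cdots(2j+1).
$$

\begin{proposition}\label{P:seifert}
There is a homomorphism of graded $\Q$--algebras $W:\cA\to\Q[[\hbar]]$ such that
the series $Z(M):=W(\omega^{-1}\hZ(M))$ satisfies, for $M$ as above,
$$
Z(M)=\exp(\varphi\hbar)\,E_e[g_p]
$$
with some $\varphi\in\Q$ and with $g_p$ as in \eqref{E:g}.
\end{proposition}

\begin{proof}
Use the weight system of $\mathfrak{sl}_2$, and multiply the weight of a closed
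diagram of degree $j$ by $\hbar^j$. The wheel $w_{2j}$ becomes the polynomial
$\xi\mapsto\operatorname{tr}(\operatorname{ad}\xi)^{2j}=2(2y)^{2j}$, where
$0,\pm2y$ are the eigenvalues of $\operatorname{ad}\xi$. Therefore
$\Omega_{x/p}$ becomes $\sinh(y/p)/(y/p)$, and the right entry of the bracket in
\eqref{E:BL} becomes $g_p$.

The function $y^2$ is a non-zero rational multiple of the invariant quadratic
form $Q$. Pairing with $\exp(c\,s_{xx}/2)$ is the formal Gaussian average of
covariance $c$. In dimension three this average maps $Q^j$ to $(2j+1)!!\,c^j$.
Closing up a product of wheels with $2j$ legs gives diagrams of degree $j$. So
the bracket maps $y^{2j}$ to $(2j+1)!!\,(\kappa\hbar/e)^j$, where
$\kappa\in\Q\setminus\{0\}$ does not depend on $M$. Rescale $\hbar$ so that
$\kappa=1$. Finally, $W(\theta)$ is a rational multiple of $\hbar$.
\end{proof}

By Theorem~\ref{T:lmo}, any fixed number of coefficients of $Z(M)$ can be
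computed in polynomial time.

\section{Analysis of the series}\label{S:series}

\subsection{Divergence}\label{SS:div}

In this section $p=(p_1,\dotsc,p_n)$ is an unordered family of \emph{real}
numbers $p_i>1$, with repetitions allowed, and $e\neq0$ and $\varphi$ are real.
Set
$$
F_{p,e,\varphi}:=\exp(\varphi\hbar)\,E_e[g_p]\in\R[[\hbar]].
$$
For a formal series $f=\sum f_j\hbar^j$ let $\rho(f)\in[0,\infty]$ denote the
radius of convergence of $\sum f_j\hbar^j/j!$. Its elementary properties are
collected in Lemma~\ref{L:rho} in the appendix. Since
$((2j+1)!!/j!)^{1/j}\to2$, we have
\begin{equation}\label{E:radius}
\rho\bigl(\exp(\varphi\hbar)E_e[g]\bigr)=\tfrac12|e|R^2,
\end{equation}
where $R$ is the radius of convergence of $g$ in the variable $y$.

Introduce the differential operator with polynomial coefficients
$$
D_{e,\varphi}:=\frac1e\Bigl(2\hbar^2\Bigl(\frac d{d\hbar}-\varphi\Bigr)+3\hbar\Bigr)+\pi^2.
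$$

\begin{lemma}\label{L:div}
Let $F=F_{p,e,\varphi}$.
\begin{enumerate}
\item\label{L:div:i}
If $n\leq2$ then $\rho(F)=\infty$.
\item\label{L:div:ii}
If $n\geq3$ then $\rho(F)=\frac12|e|\pi^2$, and
$\rho(D_{e,\varphi}^rF)\geq4\rho(F)$ for all $r\geq n-2$.
\item\label{L:div:iii}
On a disc in $\C\setminus\{0\}$ the holomorphic solutions of
$D_{e,\varphi}^ru=0$ are
$$
u=\hbar^{-3/2}\exp\Bigl(\varphi\hbar+\frac{e\pi^2}{2\hbar}\Bigr)P(1/\hbar),
$$
where $P$ is a polynomial of degree less than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\leq2$ the function $g_p$ is entire, so \eqref{L:div:i} follows from
\eqref{E:radius}.

Suppose $n\geq3$. The poles of $g_p$ are non-zero integer multiples of $\pi i$.
Since $p_j>1$ we have $\sin(\pi/p_j)\neq0$ for all $j$, and so $\pm\pi i$ are
poles of order exactly $n-2$. Thus $R=\pi$. From $(2j+3)!!=(2j+3)(2j+1)!!$ we
get $E_e[y^2g]=\frac1e(2\hbar^2\frac d{d\hbar}+3\hbar)E_e[g]$, and therefore
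$$
D_{e,\varphi}^rF=\exp(\varphi\hbar)\,E_e\bigl[(y^2+\pi^2)^rg_p\bigr].
$$
For $r\geq n-2$ the function $(y^2+\pi^2)^rg_p$ is holomorphic for $|y|<2\pi$.
Now \eqref{L:div:ii} follows from \eqref{E:radius}.

Let $u_0$ be the function in \eqref{L:div:iii} with $P=1$. A direct computation
gives $D_{e,\varphi}(u_0v)=\frac2eu_0\hbar^2v'$. The operator
$\hbar^2\frac d{d\hbar}$ is minus the derivative with respect to $1/\hbar$. This
proves \eqref{L:div:iii}.
\end{proof}

\subsection{Uniqueness}\label{SS:unique}

\begin{proposition}\label{P:unique}
Suppose $F_{p,e,\varphi}=F_{p',e',\varphi'}$, where $p$ has $n\geq3$ members.
Then $p=p'$, $e=e'$ and $\varphi=\varphi'$.
\end{proposition}

\begin{proof}
Denote the common series by $F$. By Lemma~\ref{L:div} we have
$0<\rho(F)<\infty$, so $p'$ has $n'\geq3$ members. Set $r:=\max(n,n')-2$,
$A:=D_{e,\varphi}^r$ and $B:=D_{e',\varphi'}^r$. Then $\rho(AF)$ and $\rho(BF)$
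are both at least $4\rho(F)$.

Suppose $(e,\varphi)\neq(e',\varphi')$. Then
$$
\exp\Bigl((\varphi-\varphi')\hbar+\frac{(e-e')\pi^2}{2\hbar}\Bigr)
$$
is not a rational function. By Lemma~\ref{L:div}\eqref{L:div:iii} the operators
$A$ and $B$ have no common non-zero solution on any disc in $\C\setminus\{0\}$.
Lemma~\ref{L:bezout} provides a non-zero polynomial $q$ and differential
operators $P,Q$ with polynomial coefficients such that $q=PA+QB$. Apply this
identity to $F$. In view of Lemma~\ref{L:rho},
$$
\rho(F)=\rho(qF)\geq\min\bigl(\rho(AF),\rho(BF)\bigr)\geq4\rho(F),
$$
which is absurd. So $e=e'$ and $\varphi=\varphi'$.

Since $E_e$ is injective we obtain $g_p=g_{p'}$. The order of the pole at
$\pi i$ gives $n=n'$, and hence
$$
\prod_j\frac{\sinh(y/p_j)}{y/p_j}=\prod_j\frac{\sinh(y/p'_j)}{y/p'_j}.
$$
The first zero on the positive imaginary axis is $\pi i\min_jp_j$ on the left
and $\pi i\min_jp'_j$ on the right. Cancelling the corresponding factor and
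proceeding by induction we find $p=p'$.
\end{proof}

\subsection{Finitely many coefficients}\label{SS:finite}

Fix $k$, and suppose the members of $p$ take at most $k$ distinct values. We
describe the parameters by
$$
z=(m_1,\dotsc,m_k,\;x_1,\dotsc,x_k,\;v,\;\varphi).
$$
Here $v=1/e$, and the value $x_i^{-1/2}$ occurs $m_i$ times in $p$. We call $z$
\emph{admissible} if $v\neq0$, $\varphi$ is real, and for some $0\leq l\leq k$
the following holds: $m_1,\dotsc,m_l$ are positive integers,
$0<x_1<\dots<x_l<1$, and $m_i=x_i=0$ for $i>l$. Admissible points correspond
bijectively to the triples $(p,e,\varphi)$ under consideration, and
$n=n(z)=\sum_im_i$.

Write $\log(\sinh y/y)=\sum_{j\geq1}c_jy^{2j}$ with $c_j\in\Q$. Then
$$
g_p=\exp\Bigl(\sum_{j\geq1}c_j\Bigl(2+\sum_{i=1}^km_i(x_i^j-1)\Bigr)y^{2j}\Bigr).
$$
Hence the coefficient of $\hbar^j$ in $F_{p,e,\varphi}$ is given by a polynomial
$F_j\in\Q[z]$ in all $2k+2$ variables.

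\begin{proposition}\label{P:finite}
There is an integer $d=d(k)$ with the following property. Suppose $z$ and $z'$
are admissible and $F_j(z)=F_j(z')$ for all $j\leq d$. Then either $z=z'$, or
both $n(z)\leq2$ and $n(z')\leq2$.
\end{proposition}

\begin{proof}
Consider the ideal of $\Q[z,z']$ generated by all $F_j(z)-F_j(z')$. By the
Hilbert basis theorem it is generated by those with $j\leq d$, for some $d$. For
this $d$ the hypothesis implies that the two series agree to all orders. Now
apply Proposition~\ref{P:unique}.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:main}

Let $M\in\cS_k$ and let $d=d(k)$. By Proposition~\ref{P:seifert} there is an
admissible point $z^0$, with rational coordinates, which records the
multiplicities and the Euler number of $M$ and satisfies
$Z(M)=\sum_jF_j(z^0)\hbar^j$.

We first bound the integers $m_i^0$. The group $H_1(M;\Z)$ is generated by $t+1$
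elements, since $M$ has a Heegaard splitting of genus $t+1$. Suppose the
multiplicity $p$ occurs $m$ times. Killing the regular fiber and all boundary
curves of $F$ other than these $m$, we obtain a surjection of $H_1(M;\Z)$ onto
$(\Z/p)^{m-1}$. Therefore $m_i^0\leq t+2$ for all $i$.

The algorithm has three steps.
\begin{enumerate}
\item
Compute the coefficients $\lambda_1,\dotsc,\lambda_d\in\Q$ of
$\hbar,\dotsc,\hbar^d$ in $Z(M)$.
\item
For every $m\in\{0,\dotsc,t+2\}^k$ decide whether there are real numbers
$x_1,\dotsc,x_k,v,\varphi$ such that $z=(m,x,v,\varphi)$ is admissible and
\begin{equation}\label{E:system}
F_j(z)=\lambda_j,\qquad j=1,\dotsc,d.
\end{equation}
If so, compute one such $z$.
\item
If a solution with $n(z)\leq2$ was found, report that $M$ is a lens space.
Otherwise take the solution found, and report $e=1/v$ and the multiplicities
$x_i^{-1/2}$, each repeated $m_i$ times.
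\end{enumerate}

The point $z^0$ is a solution, so the second step finds at least one. If $M$ is
a lens space then $n(z^0)\leq2$, and the answer is correct. Otherwise
$n(z^0)\geq3$, and by Proposition~\ref{P:finite} the only admissible solution of
\eqref{E:system} is $z^0$. Again the answer is correct.

The first step takes polynomial time by Theorem~\ref{T:lmo}. In particular the
$\lambda_j$ have polynomial bit size. The second step treats $(t+3)^k$ systems
of polynomial equations and inequalities. In each of them the number of
unknowns, the number of conditions and the degrees are bounded in terms of $k$,
and the coefficients have polynomial bit size. For a fixed number of unknowns,
cylindrical algebraic decomposition decides solvability and produces a solution
in polynomial time, each coordinate being given by an integer polynomial and an
isolating interval, see \cite{C75} and \cite[Chapter~11]{BPR06}. In the third
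step the coordinates to be reported are rational. They are extracted by
factoring these polynomials over $\Q$, which takes polynomial time
\cite{LLL82}. \qed

\begin{remark}
One need not know $d(k)$. Run the first two steps for $d=1,2,\dotsc$ and stop as
soon as either all admissible solutions have $n(z)\leq2$, or there is exactly
one. Both conditions can be tested by cylindrical algebraic decomposition. The
answer is correct because $z^0$ is always a solution, and the procedure stops
for some $d\leq d(k)$.
\end{remark}

\subsection{Derivation of Theorem~\ref{T:brieskorn} from Theorem~\ref{T:main}}

If $M$ is a lens space, it is identified as an oriented manifold by Kuperberg's
algorithm \cite{K18}. Otherwise we know $p_1,\dotsc,p_n$ and $e$. Set
$P:=\prod_ip_i$. Then $eP$ is an integer, and
$$
eP\equiv q_i\cdot P/p_i\pmod{p_i}.
$$
As the multiplicities are pairwise coprime, $P/p_i$ is invertible modulo $p_i$.
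So the Euclidean algorithm gives the residues $q_i$, and we have a complete set
of Seifert invariants.

By Propositions~\ref{P:seifert} and \ref{P:unique}, the multiplicities and $e$
are invariants of the oriented manifold when $n\geq3$. We have just seen that
they determine it. Reversing the orientation changes the sign of $e$. This
decides the homeomorphism problem. Finally, a Seifert integral homology sphere
fibers over the sphere with pairwise coprime multiplicities, see \cite{O72}.
\qed

\section{Homotopy equivalence of lens spaces}\label{S:homotopy}

This section only combines known facts. For a fraction $a/N$ let $S(a/N)$ denote
the sum of the partial quotients of its continued fraction. Layered solid tori
\cite{JR06} provide a triangulation of the lens space $L(N,a)$ with $O(S(a/N))$
tetrahedra, in time polynomial in that number. Yao--Knuth \cite{YK75} proved
\begin{equation}\label{E:YK}
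\sum_{a=1}^NS(a/N)=O(N\log^2N).
\end{equation}

\begin{proposition}\label{P:bqp}
Consider the problem of deciding whether two triangulated oriented lens spaces
admit an orientation preserving homotopy equivalence. It can be solved in
quantum polynomial time. Quadratic residuosity modulo a product of two distinct
odd primes reduces to it in classical expected polynomial time.
\end{proposition}

\begin{proof}
Such an equivalence between $L(N,a)$ and $L(N',a')$ exists iff $N=N'$ and $aa'$
is a square modulo $N$, see \cite[\S29]{Co73}. The parameters are computed by
\cite{K18}. Shor's algorithm \cite{S97} factors $N$, and then squares are
recognized classically.

Conversely, let $N$ be a product of two distinct odd primes and let $c$ be a
unit modulo $N$. The coset of $c$ modulo squares has at least $2N/15$ elements,
and one can sample from it uniformly. By \eqref{E:YK} and Markov's inequality
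there is an absolute constant $C$ such that at least half of its elements $a$
satisfy $S(a/N)\leq C\log^2N$. Find such an $a$ by sampling, and likewise a
square $a'$. Then $L(N,a)$ and $L(N,a')$ have triangulations with $O(\log^2N)$
tetrahedra, and $aa'$ is a square iff $c$ is.
\end{proof}

So this problem has a polynomial quantum algorithm, but no polynomial classical
one unless quadratic residuosity has one.

\begin{remark}\label{R:large}
The estimate \eqref{E:YK} also gives Brieskorn spheres with large multiplicities
and small triangulations. Let $p_1\neq p_2$ be large primes and $N=p_1p_2$. For
a unit $a$ modulo $N$ write $a/N\equiv q_1/p_1+q_2/p_2$ modulo $1$, with
$0<q_i<p_i$. By Markov's inequality, for some $a$ all three fractions have
$S=O(\log^2N)$. Let $b/p_3$ be the convergent of $a/N$ which precedes it. After
adjusting $q_1$ by a multiple of $p_1$, the manifold
$M(q_1/p_1,q_2/p_2,-b/p_3)$ has $|e|=1/(Np_3)$. It is therefore a Brieskorn
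homology sphere, and layering gives a triangulation with $O(\log^2N)$
tetrahedra.
\end{remark}

\appendix
\section{Some differential algebra}\label{A:diff}

Recall that $\rho(f)$ is the radius of convergence of $\sum f_j\hbar^j/j!$.

\begin{lemma}\label{L:rho}
Let $f,\tilde f\in\C[[\hbar]]$, and let $u\neq0$ be a convergent power series.
Then
$$
\rho(f+\tilde f)\geq\min\bigl(\rho(f),\rho(\tilde f)\bigr),\qquad
\rho(df/d\hbar)=\rho(f),\qquad\rho(uf)=\rho(f).
$$
In particular $\rho(Pf)\geq\rho(f)$ for every differential operator $P$ with
polynomial coefficients.
\end{lemma}

\begin{proof}
The first two statements, and the equality $\rho(\hbar f)=\rho(f)$, follow from
the formula for the radius of convergence. Suppose $|u_i|\leq CB^i$ and
$|f_j|\leq Cj!R^{-j}$. Since $(j-i)!\leq j!/i!$ we find
$$
|(uf)_j|\leq C^2\sum_{i=0}^jB^i(j-i)!R^{i-j}\leq C^2\exp(BR)\,j!\,R^{-j}.
$$
Hence $\rho(uf)\geq\rho(f)$. For the opposite inequality write $u$ as a power of
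$\hbar$ times a convergent series with convergent inverse.
\end{proof}

\begin{lemma}\label{L:bezout}
Let $A$ and $B$ be non-zero ordinary differential operators with polynomial
coefficients. Suppose they have no common non-zero holomorphic solution on any
disc in $\C\setminus\{0\}$. Then $q=PA+QB$ for a non-zero polynomial $q$ and
differential operators $P,Q$ with polynomial coefficients.
\end{lemma}

\begin{proof}
The ring of differential operators with rational coefficients has a division
algorithm with respect to the order. So the left ideal generated by $A$ and $B$
is generated by a single operator $G$, and $A=A'G$, $B=B'G$. Suppose $G$ has
positive order. Choose a disc in $\C\setminus\{0\}$ on which the coefficients of
$G$, $A'$ and $B'$ are holomorphic and the leading coefficient of $G$ does not
vanish. There $G$ has a non-zero solution, and it solves both $A$ and $B$,
contrary to the hypothesis. Thus $G$ is a non-zero rational function, and
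$G=P_0A+Q_0B$ for operators $P_0,Q_0$ with rational coefficients. Multiply from
the left by a common denominator.
\end{proof}

\end{document}
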